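\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A lower bound for the multiplicity of simple holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem*{main}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\maketitle

\begin{abstract}
An irreducible variety of dimension $n$ spanning $\C^{2n}$ has degree at least $n+1$. We show that simple holonomic modules over the $n$-th Weyl algebra satisfy a bound about twice as large: if no nonzero linear form in the generators has an eigenvector, the Bernstein multiplicity is at least $2n-3$. The value $2n-2$ occurs for every even $n\geq 4$. Hence a simple holonomic module of multiplicity $e$, in any number of variables, comes from a Weyl algebra in at most $(e+3)/2$ variables. The same bound holds for the degree of nondegenerate Lagrangian and Legendrian varieties, with arbitrary singularities. The proof compares the coefficients of a multidegree attached to several filtrations.
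\end{abstract}

\section*{Introduction}

Let $M$ be a holonomic module over
\[
D=\C[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle .
\]
For the filtration by total degree, the Hilbert function of $M$ grows like $e(M)t^n/n!$. The integer $e(M)$ is the multiplicity of I.~N.~Bernstein \cite{Be}. It is the simplest invariant that can be read from the shifts of a filtered free resolution. R.~Arcadias \cite{Ar} constructed a two-variable invariant of this kind by applying the multidegree of E.~Miller and B.~Sturmfels \cite{MS} to bifiltered modules, and related it to characteristic cycles.

In projective geometry, the first theorem on the degree is that of del Pezzo and Bertini: an irreducible variety contained in no hyperplane has degree greater than its codimension \cite{EH}. It does not apply to a simple $D$-module. The characteristic cycle of such a module is often reducible and non-reduced, and it may lie in a hyperplane even though the module involves all the variables, as for the Airy equation.

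Let $V\subset D$ be the span of the $x_i$ and the $\partial_i$. We call a simple module \emph{nondegenerate} if no nonzero element of $V$ has an eigenvector in it. This means that no variable can be split off by an affine symplectic change of generators.

\begin{main}
A nondegenerate simple holonomic $D$-module $M$ satisfies
\[
e(M)\geq 2n-3 .
\]
\end{main}

To our knowledge, no lower bound growing with $n$ was known. There are examples with $e(M)=2n-2$ for all even $n\geq4$, and with $e(M)=2n-1$ for all $n\geq 2$. We do not decide whether $2n-3$ itself occurs. Simplicity is essential: an indecomposable module involving all the variables can have multiplicity $n+1$.

In Section 1 we define the multidegree for the filtrations given by arbitrary subspaces of $V$, and we identify it with the multidegree of a Lagrangian cycle. This cycle is the arithmetic support of M.~Kontsevich \cite{Ko}, counted with multiplicities as in \cite{Do}. That it is Lagrangian is a theorem of T.~Bitoun \cite{Bi}, whose comparison of degrees we follow.

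In Section 2 we prove the Khovanskii--Teissier type inequality that we need for simple modules. The argument combines two classical ideas. One is Bogomolov's inequality for semistable sheaves (see \cite{HL}). The other is that an irreducible connection or a semistable Higgs field bounds the gaps between Harder--Narasimhan slopes (see for instance \cite{Ni}).

Sections 3 and 4 contain the geometric part. We project the cycle by commuting linear forms and obtain a decreasing sequence of integers. Once the sequence drops by two, it keeps doing so, and the Lagrangian condition doubles the del Pezzo bound at its end. It remains to find a projection for which a drop by two happens within three steps. For this we use the cubic form of a Legendrian variety, studied by J.~M.~Landsberg and L.~Manivel \cite{LM}. Section 5 gives consequences and examples.

We assume $n\geq2$ in the proofs, the case $n=1$ being trivial.

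\section{Multidegree for multifiltered $D$-modules}

\subsection{Definition}

The commutator is a symplectic form on $V$. We write $W^\perp$ for the orthogonal of a subspace $W$, and $D_W$ for the subalgebra generated by $W$. Let $W^{(t)}$ be the span of the products of at most $t$ elements of $W$, the empty product included. Note that $W^{(t)}W'^{(t')}=W'^{(t')}W^{(t)}$.

Let $M$ be holonomic, generated by a finite dimensional subspace $M_0$. Given subspaces $W_0=V,W_1,\dots,W_N$, put
\[
F_{\mathbf t}=W_0^{(t_0)}\cdots W_N^{(t_N)}M_0 .
\]
The Rees module $\bigoplus F_{\mathbf t}$ is finitely generated over the Rees algebra, which is generated by a copy of $\C\oplus W_i$ in the $i$-th degree for each $i$. Filter this algebra by giving weight $1$ to the $W_i$ and weight $0$ to the copies of $\C$. The associated graded ring is a quotient of a standard multigraded polynomial ring. So $\dim F_{\mathbf t}$ is a polynomial when all the $t_i$ are large. Its degree is at most $n$, and its part of degree $n$ does not depend on $M_0$.

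\begin{definition}
We write this part as $\frac1{n!}(t_0W_0+\dots+t_NW_N)^n$. This defines a number $W_{i_1}\cdots W_{i_n}$ for any $n$ subspaces. The collection of these numbers is the \emph{multidegree} of $M$.
\end{definition}

Thus $V^n=e(M)$. Let $Z\subset V$ have dimension $r$, and let $\K$ be the skew field of fractions of $D_Z$. The dimension of $\K F_{\mathbf t}\subset\K\otimes_{D_Z}M$ is $r!$ times the coefficient of $m^r$ in $\dim Z^{(m)}F_{\mathbf t}$. Hence for large $\mathbf t$ it is a polynomial, and
\begin{equation}\label{rank}
\dim_\K \K F_{\mathbf t}=\frac{Z^r(\sum t_iW_i)^{n-r}}{(n-r)!}+\text{terms of lower degree}.
\end{equation}

\subsection{Lagrangian cycles}

We view the elements of $V$ as linear functions on $V^*$, and then write $\xi_i$ for $\partial_i$. A \emph{Lagrangian cycle} $\Lambda$ is a sum of irreducible Lagrangian subvarieties of $V^*$ with positive integer coefficients. They need not be cones.

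Given finitely many subspaces $W$, choose smooth projective models of the components on which the maps to $\PP((\C\oplus W)^*)$ are morphisms. We denote again by $W$ the polar divisor of a general element of $\C\oplus W$. It moves without base points, and $W'-W$ is effective if $W\subset W'$. The intersection number $W_1\cdots W_n$, summed over the components with their coefficients, counts the solutions on $\Lambda$ of $n$ general equations taken from $\C\oplus W_1,\dots,\C\oplus W_n$. These numbers form the multidegree of $\Lambda$.

\begin{prop}\label{cycle}
For every nonzero holonomic module $M$ there is a Lagrangian cycle $\Lambda$ with the same multidegree. If $M$ is simple and nondegenerate, then for every isotropic $W\subset V$ the closure of the image of $\Lambda$ in $W^*$ is irreducible and lies in no affine hyperplane.
\end{prop}

\begin{proof}
Present $M$ over a finitely generated ring $S\subset\C$. Choose closed points $s_1,s_2,\dots$ of $\operatorname{Spec}S$ such that each nonzero element of $S$ vanishes at only finitely many of them. Let $k_i$ be an algebraic closure of the residue field of $s_i$. A nonprincipal ultraproduct of the $k_i$ is algebraically closed, contains $S$, and has the cardinality of $\C$. We identify it with $\C$ over $S$. Any finite set of data over $\C$ then specializes to $k_i$ for almost all $i$.

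Let $M_i$ be the specialization of $M$ and $p$ the characteristic of $k_i$. The Weyl algebra over $k_i$ is Azumaya of degree $p^n$ over its centre. The semilinear map $\ell\mapsto\ell^p$ identifies the symmetric algebra of $V$ over $k_i$ with this centre. Bitoun's theorem \cite[Theorem 2.2.1]{Bi} states that the support of $M_i$ over the centre is Lagrangian whenever $s_i$ lies in a certain dense open subset of $\operatorname{Spec}S$. The lengths of $M_i$ at the generic points of the support are divisible by $p^n$. Dividing them by $p^n$ gives a cycle $\Lambda_i$.

Fix $W_1,\dots,W_N$. Generic freeness, applied to $\bigoplus F_{\mathbf t}/F_{\mathbf t-(1,0,\dots,0)}$, shows that for almost all $i$ the whole function $\dim F_{\mathbf t}$ is preserved by specialization. Let $W^{[t]}$ be the span of the products of at most $t$ elements $\ell^p$ with $\ell\in W$. Then
\[
W^{[t]}\subset W^{(pt)}\subset W^{[t]}V^{(2np)} .
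\]
So the multidegree of $M_i$ over the centre is $p^n$ times that of $M$. Hence, for these subspaces, the intersection numbers of $\Lambda_i$ are those of $M$.

In particular $\deg\Lambda_i=e(M)$. The $\Lambda_i$ thus lie in a bounded family, and their ultraproduct is a cycle $\Lambda$ over $\C$ (see \cite{DS}). Being Lagrangian and having given intersection numbers are constructible conditions. This proves the first assertion.

Now let $M$ be simple and nondegenerate, and $W$ isotropic. Let $\mathfrak p$ be maximal among the annihilators in $D_W=\C[W^*]$ of nonzero elements of $M$. It is prime, and defines a variety $X$ of some dimension $k$. By nondegeneracy $X$ lies in no affine hyperplane. The elements killed by a power of $\mathfrak p$ form a nonzero $D$-submodule, hence all of $M$. Specializing, we see that $\Lambda$ maps into $X$.

Choose $Z\subset W$ of dimension $k$ with $D_Z\cap\mathfrak p=0$, and let $\K$ be the fraction field of $D_Z$. Then $\K\otimes M$ is a nonzero module over a Weyl algebra in $n-k$ variables over $\K$. Bernstein's inequality and (\ref{rank}) give $Z^kV^{n-k}>0$. So the image of $\Lambda$ is dense in $X$.
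\end{proof}

\section{Multidegree for simple $D$-modules}

\begin{prop}\label{hodge}
Let $M$ be simple and holonomic. Let $\Pi=W_1\cdots W_{n-2}$ be a product of subspaces, $A$ a subspace, and $B$ a formal sum of subspaces. Then
\begin{equation}\label{KT}
(\Pi AB)^2\geq(\Pi A^2)(\Pi B^2).
\end{equation}
\end{prop}

We may assume that $\rho=\Pi A^2$ is positive. Choose general $z_i\in W_i$ and $u_1,u_2\in A$. These $n$ forms are linearly independent. Let $Z$ be the span of the $z_i$, and $T$ the span of $u_1,u_2$. Counting solutions on the cycle of Proposition \ref{cycle} gives
\[
Z^{n-2}T^2=\rho,\qquad Z^{n-2}TB=\Pi AB,\qquad Z^{n-2}B^2=\Pi B^2 .
\]
Let $\K\subset\LL$ be the skew fields of fractions of $D_Z$ and $D_{Z+T}$. Commutators with elements of $V$ are derivations of both. Put
\[
R=\bigoplus_{t\geq0}\K T^{(t)}h^t\subset\LL[h].
\]
The elements $h,u_1h,u_2h$ form a centralizing regular sequence with quotient $\K$. So $R$ is a noetherian graded domain of global dimension $3$ for which the Auslander--Buchsbaum formula holds, and $R_t$ has dimension $\binom{t+2}{2}$ over $\K$ on either side.

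Write the Hilbert polynomial of a finitely generated torsion-free graded $R$-module $E\neq0$ as
\[
P_E(t)=\frac r2\Big(t+\mu+\frac32\Big)^2-\delta(E).
\]
Here $r$ is the rank, $\mu$ is called the slope and $r\mu$ the degree. The shifted module $R(a)$ has slope $a$. The module $E$ embeds in a free module, so the slopes of its submodules are bounded above. Semistability and the Harder--Narasimhan filtration are then defined as for sheaves.

\begin{lemme}\label{bog}
If $E$ is semistable, then $\delta(E)\geq0$.
\end{lemme}

\begin{proof}
Embed $E$ in a free module $\mathcal L$. Enlarging $E$ by a module of finite length, we may assume that $\mathcal L/E$ has no nonzero submodule of finite length. Then $E$ has a free resolution $0\to\mathcal L_1\to\mathcal L_0\to E\to0$. For every integer $t$ we have
\[
P_{R(-a)}(t)=\dim R(-a)_t+\dim R(a)_{-t-3}.
\]
Applying this to $\mathcal L_0$ and $\mathcal L_1$ gives
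\[
P_E(t)\leq\dim E_t+\dim\operatorname{Hom}(E,R)_{-t-3}.
\]
By semistability, the first term vanishes for $t<-\mu$ and the second for $t>-\mu-3$. So $P_E(t)\leq0$ for some integer $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hodge}]
By (\ref{rank}), $M_\LL=\LL\otimes M$ has dimension $\rho$ over $\LL$. The action of $V$ extends to $M_\LL$ by the Leibniz rule, and $M\to M_\LL$ is injective because $M$ is simple.

If $B=\sum B_i$, put $B^{(l)}=\prod B_i^{(l)}$. Fix a large $t_0$, and for large $l$ consider
\[
E=\bigoplus_t\K T^{(t)}V^{(t_0)}B^{(l)}M_0\,h^t\subset M_\LL[h].
\]
Define $E'\supset E$ in the same way with $t_0+1$ in place of $t_0$. By (\ref{rank}), $P_E(t)$ and $P_{E'}(t)$ are polynomials in $(t,l)$ with the same quadratic part $\frac12\Pi(tA+lB)^2$. Hence $C=\deg E'-\deg E$ does not depend on $l$, and
\begin{equation}\label{delta}
\delta(E)=\frac{(\Pi AB)^2-\rho\,\Pi B^2}{2\rho}\,l^2+O(l).
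\end{equation}

Let $E_1$ be a nonzero proper step of the Harder--Narasimhan filtration of $E$. Then $E_1=E\cap N[h]$ for a nonzero proper subspace $N\subset M_\LL$. Some $\ell\in V$ does not preserve $N$, since otherwise $N\cap M$ would be a nonzero proper submodule of $M$. The induced map $N\to M_\LL/N$ is $\LL$-linear. It gives a nonzero homomorphism of degree zero
\[
E_1\longrightarrow E'/(E'\cap N[h]).
\]
The target contains $E/E_1$, has the same rank, and has degree at most $\deg(E/E_1)+C$. Therefore
\[
\mu_{\min}(E_1)\leq\mu_{\max}(E/E_1)+C .
\]
So the slopes $\mu_i$ of the Harder--Narasimhan factors $G_i$ differ from the slope $\mu$ of $E$ by at most $\rho C$. By Lemma \ref{bog},
\[
\delta(E)=\sum\delta(G_i)-\frac12\sum\operatorname{rank}(G_i)(\mu_i-\mu)^2\geq-\frac{\rho^3C^2}{2}.
\]
Letting $l$ tend to infinity in (\ref{delta}) gives (\ref{KT}).
\end{proof}

\section{Admissible Lagrangian cycles}

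\begin{definition}
A Lagrangian cycle is \emph{admissible} if it satisfies the inequalities (\ref{KT}) and if, for every isotropic $W\subset V$, the closure of its image in $W^*$ is irreducible and lies in no affine hyperplane.
\end{definition}

By Propositions \ref{cycle} and \ref{hodge}, the Main Theorem follows from the next statement, whose proof ends in Section 4.

\begin{theo}\label{geom}
An admissible Lagrangian cycle has degree at least $2n-3$.
\end{theo}

Let $\Lambda$ be admissible and let $W\neq0$ be isotropic. Let $X\subset W^*$ be the closure of the image of $\Lambda$, of dimension $k\geq1$ and codimension $c$. Let $\Lambda_0$ be a component dominating $X$. We use a second subspace $H\supset W$, in one of two situations:
\begin{itemize}
\item[(I)] $H=V$.
\item[(II)] $W$ is Lagrangian, $H=y^\perp$ with $0\neq y\in W$, and $d\ell\wedge dy\neq0$ on $X$ for every $\ell\in W\setminus\C y$.
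\end{itemize}
Put
\[
a_j=W^jH^{n-j},\qquad d_j=a_{j-1}-a_j=(H-W)\,W^{j-1}H^{n-j}.
\]
Each prime divisor $\Delta$ occurring in $H-W$ contributes to $d_j$ its coefficient times $\Delta\cdot W^{j-1}H^{n-j}$. All these contributions are nonnegative.

The projection of $\Lambda_0$ to $H^*$ is generically finite. Indeed, otherwise we are in (II) and $\Lambda_0$ is invariant under the Hamiltonian flow of $y$, so $y$ is constant on $X$. Hence $a_0\geq\dots\geq a_k\geq1$, while $a_j=0$ for $j>k$.

\begin{lemme}\label{persist}
\begin{enumerate}
\item If $j\leq\min(k,n-1)$ and $d_j\geq1$, then $d_{j+1}\geq1$.
\item If $j\leq k-2$ and $d_j\geq2$, then $d_{j+1}\geq2$.
\end{enumerate}
\end{lemme}

\begin{proof}
We have $a_j^2\geq a_{j-1}a_{j+1}$, which gives 1. For 2, put $a=a_{j+1}$. By 1 we have $d_{j+1},d_{j+2}\geq1$, so $a\geq2$. If $d_{j+1}=1$, then $(a+1)^2\geq a(a+3)$, which is false.
\end{proof}

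We recall the theorem of del Pezzo and Bertini \cite{EH}. A nondegenerate irreducible projective variety of codimension $c$ has degree at least $c+1$. In case of equality it is a quadric, a rational normal scroll, or the Veronese surface, cones being allowed, and it is projectively normal.

\begin{lemme}\label{end}
We have $a_{k-1}\geq2c+1$.
\end{lemme}

\begin{proof}
For a smooth point $x\in X$, let $N_x\subset W$ be the $c$-dimensional space of forms vanishing on $T_xX$. The Hamiltonian flows of the equations of $X$ preserve $\Lambda_0$. Over $x$ they are the translations by $N_x$, once $V$ is identified with $V^*$. So $\Lambda_0$ is swept out by affine $c$-planes. Since $\Lambda_0$ is Lagrangian, these planes are the components of the general fibres of its projection to $(W^\perp)^*$.

Impose $k-1$ general affine equations from $W$ and $n-\dim W$ from $W^\perp$. The first ones cut $X$ in an irreducible curve $C$. We are left with a family of planes, parametrized by curves dominating $C$. Let $\Gamma$ be the smooth projective model of one of these curves. The planes project injectively to $H^*$. They define a subbundle $\mathcal E\subset(\C\oplus H)^*\otimes\mathcal O_\Gamma$ of rank $c+1$, and their directions define a subbundle $\mathcal N\subset\mathcal E$ of rank $c$. There is a nonzero map from $\mathcal E/\mathcal N$ to the pull-back of $\mathcal O_{\overline C}(-1)$. As $W^\perp\subset H$, we obtain
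\begin{equation}\label{chain}
a_{k-1}\geq W^{k-1}(W^\perp)^{n-\dim W}H^{c+1}\geq\deg\mathcal E^\vee\geq\deg\mathcal N^\vee+\deg C .
\end{equation}
Since $\deg C\geq c+1$, it suffices to show that $\deg\mathcal N^\vee\geq c$.

We claim that $H^0(\mathcal N)=0$. A nonzero section is a constant vector $\ell$ of $W$ (of $W/\C y$ in (II)) lying in the image of $N_x$ for general $x\in C$. The curve $C$ passes through $c+1$ general points of $X$. When we intersect the images of the $N_x$ at successive general points, the dimension drops at each step until it is stationary, so it is stationary after $c+1$ points. Hence $\ell$ lies in the image of $N_x$ for general $x\in X$. This means that $d\ell=0$ on $X$ in (I), and that $d\ell\wedge dy=0$ on $X$ in (II). Both are excluded.

The bundle $\mathcal N^\vee$ is globally generated, so it is generated by $c+1$ sections. This gives an exact sequence $0\to\mathcal N\to\mathcal O^{c+1}\to\mathcal Q\to0$ with $\mathcal Q$ a line bundle. By the claim $h^0(\mathcal Q)\geq c+1$. Thus $\deg\mathcal N^\vee=\deg\mathcal Q\geq c$.
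\end{proof}

\begin{lemme}\label{end2}
If $H=V$, $W$ is Lagrangian and $k\geq2$, then $a_{k-1}\geq2c+2$.
\end{lemme}

\begin{proof}
Suppose that $a_{k-1}=2c+1$, so that equality holds throughout (\ref{chain}). Then $\Lambda_0$ is the only component whose image has dimension at least $k-1$. The variety $\overline X$ has degree $c+1$, and $\Gamma=\overline C$ is a rational normal curve. Moreover $\mathcal E/\mathcal N=\mathcal O_{\overline C}(-1)$ and $\deg\mathcal N^\vee=c$.

We first show that $X$ is invariant under a one-parameter group of translations. This is clear if $c=0$, so let $c\geq1$. Let $\nu$ be the number of points of $C$ at infinity. The map sending a point of $C$ to its tangent direction is given by the differentials of the coordinates, so it has degree $-2+(c+1)+\nu$. Restricting linear forms to the span of $C$ injects $\mathcal N$ into the rank $c$ bundle of forms vanishing on this direction. Hence $c\geq c-1+\nu$, and $\nu=1$.

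The divisor at infinity of $\overline X$ is therefore $c+1$ times a linear space. In the list of del Pezzo and Bertini, only the cones over a rational normal curve have a hyperplane class divisible by their degree. So $\overline X$ is such a cone and this linear space is a ruling. It contains the vertex, which is nonempty because $k\geq2$. A point of the vertex gives the required translations.

Take coordinates with $W=\langle x_1,\dots,x_n\rangle$ and $X$ invariant in the direction of $x_1$. Then $\xi_1$ is constant on the general fibres of $\Lambda_0\to X$, so it is a rational function on $X$. On the general curve $\overline C$ it is a section of $(\mathcal E/\mathcal N)^\vee=\mathcal O_{\overline C}(1)$. By projective normality it is an affine function of $x$. Thus some nonzero $\ell\in V$ is constant on $\Lambda_0$.

Put $b_j=(\C\ell)\,W^jV^{n-1-j}$. We have shown that $b_{k-1}=0$. Suppose that $b_j=0$ with $1\leq j\leq k-1$. Inequality (\ref{KT}) with $A=W$ and $B=V+\lambda\,\C\ell$ gives
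\[
a_j^2\geq a_{j+1}(a_{j-1}+2\lambda b_{j-1})\qquad\text{for all }\lambda\in\mathbb N .
\]
So $b_{j-1}=0$. Finally $b_0=0$, which means that $\ell$ is constant on every component of $\Lambda$. This contradicts admissibility for the subspace $\C\ell$.
\end{proof}

\section{Lagrangian cycles at infinity}

Let $\Lambda$ be admissible, and let $Y\subset\PP(V^*)$ be its set of points at infinity. In view of Lemma \ref{persist}, we look for $W$ and $H$ such that $d_j\geq2$ for a small $j$.

\subsection{Local expansions}

Let $\Delta$ be a prime divisor at infinity on the normalized projective closure of a component $\Lambda_1$, and let $Y_1\subset Y$ be its image. Choose symplectic coordinates such that $\xi_1,\dots,\xi_n$ are algebraically independent on the cone over $Y_1$. Near a general point $q\in\Delta$ there are analytic coordinates $\tau,u_2,\dots,u_n$ with $\xi_1=\tau^{-m}$ and $u_i=\xi_i/\xi_1$. The functions $x_i/\xi_1$ are holomorphic and $\sum x_i\,d\xi_i$ is closed. So $x_i=\partial G/\partial\xi_i$, where
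\[
G=\xi_1^2\sum_{j\geq0}g_j(u)\tau^j+\mathrm{const}\cdot\log\tau .
\]
The $j$-th term is homogeneous of degree $2-j/m$ in $\xi$. Put $g=g_0$. The cone over $Y_1$ is locally the graph of the differential of $\xi_1^2g$, so it is Lagrangian.

Let $s$ be the least $j$ with $1\leq j<m$ and $g_j\neq0$, or $s=m$ if there is none. If $s<m$, then $g_s(q)\neq0$ because $q$ is general. We have
\begin{equation}\label{local}
\begin{gathered}
\frac1{\xi_1}=\tau^m,\qquad \frac{x_i}{\xi_1}=\frac{\partial g}{\partial u_i}+O(\tau^s)\quad(i\geq2),\\
\frac{x_1+\sum u_ix_i}{\xi_1}=2g+\Big(2-\frac sm\Big)g_s\tau^s+O(\tau^{s+1}).
\end{gathered}
\end{equation}

\subsection{The linear case}

\begin{prop}\label{linear}
If all the components of $Y$ are linear, there is an isotropic $W$ of dimension at least $n-1$ for which $d_1\geq2$, with $H=V$.
\end{prop}

\begin{proof}
Let $h$ be the equation of the hyperplane at infinity, and view $h$ and the elements of $V$ as sections of $\mathcal O(1)$. A divisor $\Delta$ as above contributes to $d_1$ the product of its degree, the coefficient of $\Lambda_1$, and the least order along $\Delta$ of an element of $\C h\oplus W$.

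Fix a component $\PP(L)$ of $Y$. The forms vanishing on $L$ make a Lagrangian subspace $U$. If another component $\PP(L')$ meets $\PP(L)$ in a hyperplane, take for $W$ the forms vanishing on $L+L'$. So assume that the other components meet $\PP(L)$ in codimension at least two. We may also assume that $d_1=1$ for $W=U$. Then a single divisor $\Delta$ lies over $\PP(L)$, and it maps isomorphically onto it. The order of $h$ along $\Delta$ is $m$.

Suppose that $m=1$. By normality, the functions $x/h$ with $x\in U$ are regular over the points of $\PP(L)$ lying on no other component. A general line of $\PP(L)$ consists of such points, and the divisor $V-U$ lies over $\PP(L)$. Hence $V-U$ and $U$ are disjoint on a general surface section, and $d_2=0$. This contradicts Lemma \ref{persist}.

So $m\geq2$. For $x\in U$, the section $x^m/h$ of $\mathcal O(m-1)$ is regular away from the other components. It restricts on $\PP(L)$ to a form $f_x$ of degree $m-1$, which is nonzero exactly when $x$ has order one along $\Delta$. If $f_x$ and $f_{x'}$ are nonzero, their ratio is the $m$-th power of $(x/x')|_\Delta$. As their degree is less than $m$, this ratio is constant. Thus the elements of $U$ of order at least two along $\Delta$ form a hyperplane $W$, and for it $d_1\geq2$.
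\end{proof}

\subsection{The nonlinear case}

Assume that $Y_1$ is not linear. Make a linear change of $\xi$ and subtract a quadratic form from $G$. These operations are symplectic and do not change $s$. We can thus arrange that $u(q)=0$ and
\[
g=\gamma(u)+O(|u|^4),
\]
with $\gamma$ a cubic form. The tangent space of the cone at $q$ is then $\{x=0\}$. We take $W=\langle x_1,\dots,x_n\rangle$.

The Gauss map of $Y_1$ is given by the Hessian of $\xi_1^2g$. Its rank is the least number of linear forms in which $\gamma$ can be written. In particular $\gamma\neq0$.

\begin{prop}\label{nonlinear}
\begin{itemize}
\item[(a)] If $\gamma=w_1^3$ with $w_1$ linear, then $d_2\geq2$ for $H=V$.
\item[(b)] If $\gamma=w_1^2w_2$ with $w_1,w_2$ independent, then $d_2\geq1$ and $d_3\geq2$ for $H=V$.
\item[(c)] If $\gamma$ is squarefree, then $H=x_1^\perp$ satisfies {\rm(II)}. For this $H$ we have $d_2\geq1$, $d_3\geq2$ and $\deg\Lambda\geq a_0+1$.
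\end{itemize}
\end{prop}

\begin{proof}
Each inequality will come from a single divisor. Let $\Sigma\subset\Delta$ be a subvariety of codimension $r$, passing through $q$ and smooth there, with local equations $w_1(u),\dots,w_r(u)$. Suppose that $g$ vanishes to order exactly $\nu+1$ at the general point of $\Sigma$, where $\nu\in\{1,2\}$, with leading form $\gamma_\Sigma(w)$. Let $\Delta_\Sigma$ be the exceptional divisor of the blow-up of $\Sigma$ with weight $\nu$ on $\tau$ and weight $s$ on the $w_i$.

By (\ref{local}), the elements of $(\C\oplus W)/\xi_1$ have weight at least $\nu s$. Over a general point of $\Sigma$, their terms of weight $\nu s$ span the same space as
\begin{equation}\label{lead}
\tau^s,\quad \frac{\partial\gamma_\Sigma}{\partial w_1},\ \dots,\ \frac{\partial\gamma_\Sigma}{\partial w_r}.
\end{equation}
So the coefficient of $\Delta_\Sigma$ in $V-W$ is $\nu s/\gcd(\nu,s)\geq\nu$. A general linear section of codimension $n-1-r$ meets $\Sigma$ at general points. Consequently $d_{r+1}\geq\nu$ for $H=V$, provided that (\ref{lead}) defines a dominant map to $\PP^r$.

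In cases (a) and (b), let $\Sigma$ be the fibre of the Gauss map through $q$. It has codimension $1$ and $2$ respectively. The Hessian of $\xi_1^2g$ vanishes along it, so $\nu=2$. At $q$ the list (\ref{lead}) is $(\tau^s,w_1^2)$ or $(\tau^s,w_1w_2,w_1^2)$, up to scalars. It defines a dominant map there, hence also at a general point of $\Sigma$. This gives $d_2\geq2$ in (a) and $d_3\geq2$ in (b).

By \cite[Section 3]{LM}, at a general point of a Legendrian variety, every tangent line whose direction annihilates the partial derivatives of the cubic form is contained in the variety. In case (b), $Y_1$ therefore contains the linear space $\{x=0,\ w_1=0\}$. Take it as $\Sigma$. Then $r=\nu=1$ and (\ref{lead}) is $(\tau^s,w_1)$. So $d_2\geq1$.

Consider now (c), where necessarily $n\geq3$ and $H=\langle x_1,\dots,x_n,\xi_2,\dots,\xi_n\rangle$. Take $\Sigma=\{q\}$, with $\nu=2$. The elements of $(\C\oplus H)/\xi_1$ have weight at least $s$, and their terms of weight $s$ are the linear forms in $u$. So $\Delta_\Sigma$ occurs in $H-W$, and on it $H$ defines the map to $\PP^{n-2}$ given by $u$. Clearly $\Delta_\Sigma\cdot WH^{n-2}\geq1$.

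Since $\gamma$ is squarefree, its partial derivatives have no common zero on a general line of $\PP^{n-2}$. Over this line, two general equations from $\C\oplus W$ read $\tau^s=Q_1(u)=Q_2(u)$, with $Q_1,Q_2$ general combinations of these derivatives. They have at least two solutions. So $\Delta_\Sigma\cdot W^2H^{n-3}\geq2$. Hence $d_2\geq1$ and $d_3\geq2$.

Next blow up $q$ with weight $1$ on $\tau$ and weight $s$ on the $u_i$. The leading terms of $(\C\oplus H)/\xi_1$ are spanned by $\tau^s,u_2,\dots,u_n$. The exceptional divisor therefore occurs in $V-H$, and $H$ maps it onto a $\PP^{n-1}$. Thus
\[
\deg\Lambda\geq VH^{n-1}=a_0+(V-H)H^{n-1}\geq a_0+1 .
\]

It remains to check (II) for $y=x_1$. Suppose that $d\ell\wedge dy=0$ on $X$ with $\ell\in W\setminus\C y$. The image of $\Lambda$ in the $(y,\ell)$-plane is then an irreducible curve, and by admissibility it is not a line. By (\ref{local}), $y=\tau^{-m}(\varphi(u)+O(\tau))$ with $\varphi=-\gamma+O(|u|^4)$. Along $\Delta$, the function $\ell$ is a Puiseux series in $1/y$ and has a pole of order at most $m$. So
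\[
\ell-\alpha y-\beta=\lambda y^\kappa+\text{lower powers of }y,\qquad \lambda\neq0,\quad 0\neq\kappa<1,
\]
for suitable constants $\alpha,\beta$. The leading coefficient in $\tau$ of the left side is holomorphic at $u=0$, and it equals $\lambda\varphi^\kappa$. This forces $0<\kappa<1$ and makes $\gamma$ a proper power, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Choose $W$ and $H$ as in Proposition \ref{linear} or \ref{nonlinear}. We have
\[
\deg\Lambda=(\deg\Lambda-a_0)+(d_1+\dots+d_{k-1})+a_{k-1}.
\]
Lemmas \ref{persist}, \ref{end} and \ref{end2} give the following lower bounds. Lemma \ref{end2} applies in case (b) because $a_2\geq d_3>0$, so that $k\geq2$.
\[
\begin{array}{c|cccc}
 & \deg\Lambda-a_0 & d_1+\dots+d_{k-1} & a_{k-1} & k+c\\ \hline
\text{linear} & 0 & 2k-2 & 2c+1 & n-1\\
\text{(a)} & 0 & 2k-4 & 2c+1 & n\\
\text{(b)} & 0 & 2k-5 & 2c+2 & n\\
\text{(c)} & 1 & 2k-5 & 2c+1 & n
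\end{array}
\]
In each row the first three entries add up to at least $2n-3$.
\end{proof}

\section{Consequences and examples}

\subsection{Consequences}

For a fixed multiplicity, the classification of simple holonomic modules stabilizes as the number of variables grows.

\begin{coro}
Let $M$ be a simple holonomic $D$-module of multiplicity $e$. After an affine symplectic automorphism of $D$, we have $M\simeq M'\boxtimes\C[x_{r+1},\dots,x_n]$, where $M'$ is a simple holonomic module of multiplicity $e$ in $r\leq(e+3)/2$ variables.
\end{coro}

\begin{proof}
If $M$ is degenerate, we may assume that $\partial_n$ kills a nonzero vector. By simplicity it acts locally nilpotently. Kashiwara's equivalence \cite[Section 1.6]{HTT}, after a Fourier transform in $x_n$, gives $M\simeq M''\boxtimes\C[x_n]$ with $M''$ simple holonomic of the same multiplicity. Repeat until the first factor is nondegenerate, and apply the Main Theorem.
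\end{proof}

\begin{coro}
Let $M$ be nondegenerate, simple, holonomic, and homogeneous for the weights $-1$ on the $x_i$ and $1$ on the $\partial_i$. Its multidegree $\mathcal C(M;T_1,T_2)$ along the origin, in the sense of \cite{Ar}, satisfies $\mathcal C(M;2,-1)\geq2n-3$.
\end{coro}

\begin{proof}
For such a module, $\mathcal C(M;T_1,T_2)$ is the multidegree of the graded module for the order filtration, with $\deg x_i=(0,-1)$ and $\deg\xi_i=(1,1)$. The map $(a,b)\mapsto2a-b$ turns this into the standard grading. Hence $\mathcal C(M;2,-1)=e(M)$.
\end{proof}

\begin{coro}
An irreducible Lagrangian subvariety of $\C^{2n}$ contained in no affine hyperplane has degree at least $2n-3$. So has a nondegenerate irreducible Legendrian subvariety of $\PP^{2n-1}$.
\end{coro}

\begin{proof}
On an irreducible variety, (\ref{KT}) is the Khovanskii--Teissier inequality for nef divisors \cite[Section 1.6]{La}. So Theorem \ref{geom} applies.
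\end{proof}

\subsection{Examples}

\paragraph{Example 1.} Let $n=2r\geq4$, and view $\C^n$ as the space of $2\times r$ matrices. The variety of matrices of rank at most one has a small resolution, obtained by choosing a line of $\C^2$ containing the image. The direct image $M$ of the structure sheaf of this resolution is therefore simple. By the usual estimate for a proper direct image, its characteristic cycle is the conormal variety
\[
\{(a\otimes b,\ a'\otimes b')\ :\ a\cdot a'=0,\ b\cdot b'=0\}
\]
with multiplicity one. As $M$ is homogeneous, this is also its characteristic cycle for the total degree. It is the cone over the Segre embedding of $\PP^1\times Q$, where $Q$ is a smooth quadric of dimension $n-2$. It spans $V^*$, so $M$ is nondegenerate, and $e(M)=2n-2$.

\paragraph{Example 2.} Let $n\geq2$, $f=x_1(x_2^2+\dots+x_n^2)$ and $M=\C[x]\exp(f)$. This module is simple, and a comparison of top degree terms shows that it is nondegenerate. Its cycle is the graph of $df$. Intersect this graph with a general affine $n$-plane. Then $n-1$ of the equations express $x_2,\dots,x_n$ as rational functions of $x_1$ of degree $n-1$ with a common denominator. The last equation has degree $2(n-1)+1$ in $x_1$. So $e(M)=2n-1$.

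\paragraph{Example 3.} Let $M=\sum_i\C[x,x_i^{-1}]\subset\C(x)$. This module is indecomposable, and no nonzero element of $V$ acts on it locally finitely. It has $n+1$ composition factors, each of multiplicity one. So $e(M)=n+1$, which is less than $2n-3$ when $n\geq5$.

\medskip
In view of Example 1, it is natural to expect that the optimal bound for even $n\geq4$ is $2n-2$.

\end{document}
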